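\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, enumitem, tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\bpc}{\noindent {\em Proof of Claim~\theclaim. }}
\newcommand{\epc}{\hfill$\diamond$\medskip}
\newcommand{\sm}{\setminus}
\newcommand{\MIS}{\textsc{MIS}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W[1]}}

\begin{document}

\title{Graphs with no long theta or no two anticomplete long holes:
  Lower bounds for independent set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A hole is \emph{long} if it has at least five vertices. Two sets of
  vertices are \emph{anticomplete} if they are disjoint and no edge
  joins them. The graph $\Theta_\ell$ consists of two vertices joined by
  three internally disjoint paths with $\ell$ edges each.

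  We prove that Maximum Independent Set is $\Wone$-hard in graphs with
  no two anticomplete long holes, and in graphs with no $\Theta_5$ as an
  induced minor. In either class, an algorithm running in time
  $n^{O(\log^{1-\varepsilon} n)}$ would solve $N$-variable 3-SAT in time
  $2^{O(N^{1-\varepsilon/2})}$. So, unless $\FPT=\Wone$, the conjecture
  that excluding a planar induced minor yields a polynomial-time
  algorithm is false for unions of two cycles and for thetas, two cases
  that the known NP-hardness results left open. We also deduce that if
  $H$ arises from a connected graph by subdividing every edge at least
  five times, then the conjecture can hold for $H$ only if $H$ has at
  most three vertices of degree greater than two and any two cycles of
  $H$ share exactly one vertex. To exclude thetas, we build our instances
  on graphs whose minimal separators behave like those of
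  (theta, triangle)-free graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs are finite and simple throughout. A graph $H$ is an \emph{induced
minor} of $G$ if it can be obtained from $G$ by deleting vertices and
contracting edges. When it cannot, $G$ \emph{excludes} $H$. We write
$H+H'$ for a disjoint union, $sH$ for the disjoint union of $s$ copies of
$H$, and $C_t$ for the cycle on $t$ vertices.

A \emph{long hole} is an induced cycle on at least five vertices.
Contracting an edge never creates a long hole in a graph that has none.
So a graph excludes $C_5$ exactly when it has no long hole, and it
excludes $2C_5$ exactly when it has no two disjoint long holes without an
edge between them.

For $\ell\geq 2$, let $\Theta_\ell$ be the graph formed by two vertices
and three internally disjoint paths of length $\ell$ between them. Thus
$\Theta_2=K_{2,3}$. The \emph{spider} is the claw with every edge
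subdivided once. The \emph{double spider} $D$ is the tree obtained from a
path of length~6 by attaching two pendant paths of length~2 to each end.
Deleting the middle vertex of $D$ leaves two spiders.

We study the Maximum Independent Set problem, \MIS{} for short. Dallard,
Milani\v c and \v Storgel~\cite{DMS} asked whether, for every planar
graph $H$, \MIS{} can be solved in polynomial time in the graphs that
exclude $H$. Gartland and Lokshtanov conjectured that it
can~\cite{Gartland}. Bonnet and Chang~\cite{BC} recently found planar
graphs $H$ for which the problem is NP-hard, and asked which $H$ allow a
polynomial or a quasi-polynomial algorithm. Disjoint unions of long
cycles and long thetas have been studied as test cases of the
conjecture~\cite{BCMPR,CMPRR}, and both remained open. We settle both in
the negative.

\subsection*{Results}

Our main result applies to the following classes:
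\begin{itemize}
\item graphs that exclude $\Theta_5$;
\item graphs that exclude $2C_5$, $C_5+D$ and $2D$.
\end{itemize}
In each of them, \MIS{} is $\Wone$-hard when parameterized by the size of
the solution. Unless $\FPT=\Wone$, it therefore has no polynomial-time
algorithm and no efficient polynomial-time approximation scheme.

We also give a quantitative bound. A polynomial-time algorithm for either
class would solve $N$-variable 3-SAT in time $2^{O(\sqrt N)}$, and an
algorithm running in time $n^{o(\log n)}$ would solve it in time
$2^{o(N)}$. The precise statement is Theorem~\ref{th:main}. It covers
$sC_t$ for all $s\geq 2$ and $t\geq 5$, and $\Theta_\ell$ for all
$\ell\geq 5$.

Together with a theorem from~\cite{CMPR}, this leaves very few subdivided
graphs for which the conjecture may hold. Suppose that $H$ is obtained
from a connected graph by subdividing each edge at least five times.
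Theorem~\ref{th:long} states that, unless $\FPT=\Wone$, a polynomial-time
algorithm requires that $H$ has at most three vertices of degree greater
than two, and that any two cycles of $H$ meet in exactly one vertex.

\subsection*{Independent sets in some classes of graphs}

Polynomial-time algorithms are known when the excluded graph $H$ is
$K_{2,s}$, the wheel with four spokes, or $K_5$ minus an edge~\cite{DMS},
the path on six vertices~\cite{GKPP}, $C_5$~\cite{ACPRT}, or a
windmill~\cite{BDGTW}. Quasi-polynomial algorithms are known when $H$ is
a path or a cycle~\cite{GLPPR}, a subdivided claw~\cite{GLMPPR},
$sC_3$~\cite{Bonamy}, or $sC_3+C_4$~\cite{BDGTW}. See~\cite{CRT} for a
generalization of the result on $sC_3$.

For $H=sC_t$, a quasi-polynomial approximation scheme is given
in~\cite{BCMPR}, and such a scheme is now known for every
$H$~\cite{BCqptas}. Graphs that exclude $sC_t$ or $s\Theta_t$ also have
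balanced separators dominated by a bounded number of
vertices~\cite{CMPRR}.

The closest earlier results are the NP-hardness theorems of Bonnet and
Chang~\cite{BC} and of Czy\.zewska, Masa\v r\'ik, Pilipczuk and
Rz\k a\.zewski~\cite{CMPR}. They apply, for instance, to the $5\times5$
grid, to $K_4$ with every edge subdivided once, and to four trees on 16
vertices. Their hard instances are induced subgraphs of the so-called
loom grids and triangle-free loom grids. Large loom grids of both kinds
contain $\Theta_5$, $2C_5$, $C_5+D$ and $2D$ as induced minors. To see
this, use subpaths of a few rows on one side, and one vertex of the other
side in each of a few distant columns. So these theorems do not apply to
our four graphs, and to our knowledge no superpolynomial lower bound was
known for any of them.

\subsection*{Minimal separators and wheel centers}

Our results are related to the work of Pilipczuk, Sintiari, Thomass\'e and
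Trotignon~\cite{PSTT}, who control treewidth through minimal separators.
They show that large treewidth forces a large clique or a large minimal
separator (Theorem~2.1 in~\cite{PSTT}; see also~\cite{Skodinis}). An
independent set of size $s$ in a minimal separator yields $K_{2,s}$ as an
induced minor, and the same principle lies behind the algorithm
of~\cite{DMS} for graphs that exclude $K_{2,s}$. So hard instances cannot
avoid large minimal separators. One can only hope to choose what these
separators are made of.

The second half of~\cite{PSTT} describes such separators in one class. Consider an
independent minimal separator in a (theta, triangle, cube)-free graph.
Some hole passes through two of its vertices, and each of its other
vertices is the center of a wheel on that hole (Lemma~4.2
in~\cite{PSTT}). The middle vertices of a long theta form a minimal
separator with no such center. Hence the presence of centers rules out
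long thetas, while the layered wheels of~\cite{ST} show that it does not
bound the treewidth.

Our construction has a similar property, though our proofs do not depend on the
two statements just quoted. We construct a bipartite graph with $k$
layers and about $2^k$ vertices in which every minimal separator made of
three variables has a center in a suitable sense
(Lemma~\ref{l:nofree}). We then put a constraint satisfaction problem
with large domains on this graph and pass to its conflict graph. Each
layer now carries about $\log n$ bits instead of one, and this is the
source of the hardness. Centers survive the passage
(Lemma~\ref{l:theta}), so no long theta appears. A simpler graph plays
the same role for two long holes.

Several ingredients are borrowed. Conflict graphs are due to Feige,
Goldwasser, Lov\'asz, Safra and Szegedy~\cite{FGLSS}. That one edge of a
biclique dominates it is the key observation of~\cite{BC}, and
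Lemma~\ref{l:shadow} extends it to arbitrary conflict graphs. Our first
bipartite graph is a variant of layered wheels~\cite{ST} and is related
to sparse outerstring graphs~\cite{AOX}. The drawing argument that we
apply to it goes back to Sinden~\cite{Sinden}. Our second bipartite graph
is a variant of a construction of Bonamy et al.~\cite{Bonamy}. Routing
constraints along a minor is standard since~\cite{GSS}.

\subsection*{Open questions}

We do not know whether our bound is tight, that is, whether \MIS{} can be
solved in time $n^{O(\log n)}$ in graphs that exclude $2C_5$ or
$\Theta_5$. Our arguments say nothing about $2C_4$, $\Theta_3$ and
$\Theta_4$, so they do not complete the classification asked for
in~\cite{BC}. Our instances contain large cliques and bicliques, so they
also leave open the question from~\cite{BC} on graphs with no $K_{s,s}$
subgraph.

\subsection*{Outline of the paper}

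Section~\ref{sec:shadow} shows how induced structures of a conflict graph
project to the bipartite graph on which it is built.
Section~\ref{sec:frames} describes our two bipartite graphs and the
structures that they avoid. The reductions and the main theorems are in
Section~\ref{sec:lower}.

\subsection*{Notation}

Two sets of vertices \emph{touch} if they intersect or some edge joins
them. Otherwise they are \emph{anticomplete}. A set is \emph{connected}
if it is non-empty and induces a connected graph. A \emph{model} of $H$
in $G$ is a family of disjoint connected \emph{branch sets}, one for each
vertex of $H$, such that two of them touch if and only if the
corresponding vertices are adjacent. Such a model exists if and only if
$H$ is an induced minor of $G$.

A component of $G\sm S$ is \emph{full} if every vertex of $S$ has a
neighbor in it. The set $S$ is a \emph{minimal separator} if there are at
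least two full components. We write $\alpha(G)$ for the maximum size of
an independent set of $G$. For a positive integer $t$, we write $\nu(t)$
for the largest $i$ such that $2^i$ divides $t$.

\section{Conflict graphs and shadows}
\label{sec:shadow}

A \emph{frame} is a bipartite graph $F$ whose two sides are called
\emph{variables} and \emph{checks}, and in which every check has three
neighbors. A \emph{system} on $F$ gives each variable a finite non-empty
domain, and gives each check $y$ a set $\Gamma_y$ of assignments of
values to the variables in $N_F(y)$. A \emph{solution} is an assignment
of all variables whose restriction to $N_F(y)$ is in $\Gamma_y$ for every
check $y$.

The \emph{conflict graph} $G$ of the system has a vertex $(y,f)$ for
every check $y$ and every $f\in\Gamma_y$. Two vertices $(y,f)$ and
$(y',f')$ are adjacent when $f$ and $f'$ give different values to some
variable of $N_F(y)\cap N_F(y')$. Such a variable is a \emph{witness} of
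the edge. For every check $y$, the set $K_y=\{(y,f): f\in\Gamma_y\}$ is a
clique.

\begin{lemma}[see \cite{FGLSS}]
  \label{l:fglss}
  If $F$ has $\kappa$ checks, then $\alpha(G)\leq\kappa$, with equality
  if and only if the system has a solution.
\end{lemma}

\begin{proof}
  The cliques $K_y$ cover $G$, which gives the inequality. An independent
  set of size $\kappa$ is a choice of one member of each $\Gamma_y$ such
  that no two chosen members disagree. These choices are exactly the
  families of restrictions of solutions.
\end{proof}

In the rest of this section, $F$ is any frame and $G$ is the conflict
graph of any system on $F$. A variable is \emph{active} in a set
$U\subseteq V(G)$ if two vertices of $U$ give it different values. The
\emph{shadow} $\sigma(U)\subseteq V(F)$ consists of the variables active
in $U$ and of the checks $y$ such that $K_y$ meets $U$. Observe that
$U\subseteq U'$ implies $\sigma(U)\subseteq\sigma(U')$, and that every
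variable of $\sigma(U)$ is adjacent to a check of $\sigma(U)$.

\begin{lemma}
  \label{l:shadow}
  Let $U,U'\subseteq V(G)$.
  \begin{enumerate}[label=(\roman*)]
  \item If $U$ is connected in $G$, then $\sigma(U)$ is connected in $F$.
  \item If $U$ and $U'$ are anticomplete in $G$, then $\sigma(U)$ and
    $\sigma(U')$ are anticomplete in $F$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If two adjacent vertices of $U$ lie in $K_y$ and $K_{y'}$, then a
  witness of their edge is active in $U$ and is adjacent to both $y$ and
  $y'$. So when $U$ is connected, all checks of $\sigma(U)$ lie in one
  component of $F[\sigma(U)]$. Every variable of $\sigma(U)$ is adjacent
  to one of these checks, and (i) follows.

  For (ii), suppose that $\sigma(U)$ and $\sigma(U')$ touch. If they
  share a check $y$, then $U$ and $U'$ both meet the clique $K_y$, so
  they touch. Otherwise they share a variable, or an edge of $F$ joins
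  them. In both cases, up to symmetry, some variable $x\in\sigma(U)$ is
  adjacent to a check $y\in\sigma(U')$. Let $w\in U'\cap K_y$. Two
  vertices of $U$ give different values to $x$, and at least one of these
  values differs from the value that $w$ gives to $x$. Hence $w$ has a
  neighbor in $U$.
\end{proof}

A single variable can create holes of length four in $G$. The next lemma
shows that a longer hole needs a cycle of the frame.

\begin{lemma}
  \label{l:hole}
  If $C$ is the vertex set of a long hole of $G$, then $F[\sigma(C)]$
  contains a cycle.
\end{lemma}

\begin{proof}
  Suppose that $F[\sigma(C)]$ is a forest. Call an edge of the hole
  \emph{outer} if its ends lie in different cliques $K_y$, and fix a
  witness for each outer edge.

  Let $y$ be a check of $\sigma(C)$. Since $K_y$ is a clique,
  $C\cap K_y$ is one vertex or two consecutive vertices of the hole. So
  $C'=C\sm K_y$ induces a path, and exactly two outer edges have an end
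  in $K_y$. Let $x$ and $x'$ be their witnesses. Each of $x,x'$ is active
  in $C$, is adjacent to $y$, and is adjacent to a check of $\sigma(C')$.
  By Lemma~\ref{l:shadow}, $\sigma(C')\cup\{x,x'\}$ is connected, and it
  does not contain $y$. If $x\neq x'$, a path from $x$ to $x'$ in this
  set forms a cycle with $y$. Hence $x=x'$.

  Going around the hole, we see that all outer edges have the same
  witness $x$, and that $x$ is adjacent to every check of $\sigma(C)$. So
  every vertex of $C$ gives a value to $x$, and non-adjacent vertices
  give the same value. The complement of a cycle on at least five
  vertices is connected, so all vertices of $C$ give the same value to
  $x$. This is impossible, since $x$ is the witness of an edge.
\end{proof}

We now turn to thetas. Three variables $x_1,x_2,x_3$ form a \emph{free
triple} if there are connected sets $L_1,L_2,L_3,R_1,R_2,R_3$ in $F$ such
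that:
\begin{itemize}
\item $x_i\in L_i\cap R_i$ for $i=1,2,3$;
\item $L_1\cap L_2\cap L_3\neq\emptyset$ and
  $R_1\cap R_2\cap R_3\neq\emptyset$;
\item $L_i$ is anticomplete to $R_j$ whenever $i\neq j$.
\end{itemize}

Informally, a free triple is a minimal separator without a center.
Indeed, suppose that three variables form a minimal separator of an
induced subgraph of $F$. Fix a vertex in each of two full components, and
let $L_i$ and $R_i$ be paths from $x_i$ to these two vertices through the
respective components. If the triple is not free, then some $x_j$ has a
neighbor in $L_i\cup R_i$ with $i\neq j$. This is analogous to the
wheel centers of~\cite{PSTT}.

\begin{lemma}
  \label{l:theta}
  If $F$ has no free triple, then $G$ excludes $\Theta_5$.
\end{lemma}

\begin{proof}
  Suppose that $G$ has a model of $\Theta_5$. Let $U$ and $W$ be the
  branch sets of the two vertices of degree three. For $i=1,2,3$, let
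  $P_i^1,P_i^2,P_i^3,P_i^4$ be the branch sets of the internal vertices
  of the $i$-th path, in order from $U$ to $W$. The set
  $M_i=P_i^2\cup P_i^3$ contains an edge, so some variable $x_i$ is
  active in $M_i$. Put
  \[
    L_i=\sigma(U\cup P_i^1\cup M_i)
    \qquad\text{and}\qquad
    R_i=\sigma(W\cup P_i^4\cup M_i).
  \]
  These sets contain $x_i$ and are connected by Lemma~\ref{l:shadow}(i).
  Every $L_i$ contains $\sigma(U)$, and every $R_i$ contains $\sigma(W)$.
  When $i\neq j$, the set $U\cup P_i^1\cup M_i$ is anticomplete to
  $W\cup P_j^4\cup M_j$, so $L_i$ is anticomplete to $R_j$ by
  Lemma~\ref{l:shadow}(ii). Hence $x_1,x_2,x_3$ is a free triple.
\end{proof}

\section{Two frames}
\label{sec:frames}

Let $k,m\geq 1$ be integers. We define two frames, each with fewer than
$m2^{k+1}$ checks.

\subsection*{With no free triple}

The variables of the \emph{ray frame} are the integers $t$ with
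$1\leq t<m2^{k+1}$. For every variable $t$ and every integer $i$ with
$0\leq i\leq k$ and $i<\nu(t)$, there is a check $y_{t,i}$, adjacent to
\[
  t-2^i,\qquad t,\qquad t+2^i.
\]
These three integers are variables, because $t$ and $m2^{k+1}$ are both
multiples of $2^{i+1}$. Note that $\nu(t-2^i)=\nu(t+2^i)=i$. For each $i$
there are fewer than $m2^{k-i}$ checks $y_{t,i}$, so there are fewer than
$m2^{k+1}$ checks in all.

\begin{figure}[ht]
  \begin{center}
    \begin{tikzpicture}[x=.65cm,y=.65cm]
      \draw[dashed] (0,-1)--(16,-1);
      \foreach \t/\h in {1/0,2/1,3/0,4/2,5/0,6/1,7/0,8/3,9/0,10/1,11/0,12/2,13/0,14/1,15/0}
        {\draw (\t,-1)--(\t,\h+.5); \node[below] at (\t,-1) {\scriptsize\t};}
      \foreach \a/\b/\h in {1/3/.5,3/5/0,5/7/.5,7/9/0,9/11/.5,11/13/0,13/15/.5,2/6/1.5,6/10/1,10/14/1.5,4/12/2.5}
        {\draw[very thick] (\a,\h)--(\b,\h);}
    \end{tikzpicture}
  \end{center}
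  \caption{The ray frame for $k=3$ and $m=1$. Variables are vertical and
    checks are horizontal.\label{fig:ray}}
\end{figure}

We need a classical strengthening of the non-planarity of $K_{3,3}$.

\begin{theorem}[van Kampen \cite{vK}, see also \cite{Matousek}]
  \label{th:vk}
  Map each vertex of $K_{3,3}$ to a point of the plane, and each edge to
  a continuous curve joining the images of its ends. Then the curves of
  some two edges with no common end intersect.
\end{theorem}

\begin{lemma}
  \label{l:nofree}
  The ray frame has no free triple. Consequently, the conflict graph of
  every system on it excludes $\Theta_5$.
\end{lemma}

\begin{proof}
  \setcounter{claim}{0}
  Represent a variable $t$ by the vertical segment
  $\{t\}\times[-1,\nu(t)+\frac12]$. Represent a check $y_{t,i}$ by the
  horizontal segment $[t-2^i,t+2^i]\times\{h\}$, where $h=i+\frac12$ if
  $t/2^{i+1}$ is odd and $h=i$ otherwise (see Fig.~\ref{fig:ray}).

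  \begin{claim}
    \label{c:segments}
    The segments of two distinct vertices of the frame intersect if and
    only if these vertices are adjacent.
  \end{claim}

  \bpc The vertical segments are pairwise disjoint. If $y_{t,i}$ and
  $y_{t',i'}$ are drawn at the same height, then $i=i'$ and $t-t'$ is a
  multiple of $2^{i+2}$. So distinct horizontal segments are disjoint
  too. Finally, the segment of $y_{t,i}$ meets that of a variable $s$ if
  and only if $|s-t|\leq 2^i$ and $\nu(s)\geq i$, which means that
  $s\in\{t-2^i,t,t+2^i\}$. \epc

  For a set $Z$ of vertices of the frame, let $\widehat Z$ be the union
  of their segments. By Claim~\ref{c:segments}, $\widehat Z$ is
  path-connected when $Z$ is connected, and $\widehat Z$ is disjoint from
  $\widehat{Z'}$ when $Z$ is anticomplete to $Z'$.

  Suppose that $x_1,x_2,x_3$ is a free triple, with sets $L_i$ and $R_i$
  as in the definition. Choose a point $a$ common to the three sets
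  $\widehat{L_i}$ and a point $b$ common to the three sets
  $\widehat{R_i}$. Put $c=(0,-2)$ and $p_i=(x_i,-1)$, so that
  $p_i\in\widehat{L_i}\cap\widehat{R_i}$. Join $p_i$ to $a$ by a curve in
  $\widehat{L_i}$, to $b$ by a curve in $\widehat{R_i}$, and to $c$ by a
  straight segment. This maps $K_{3,3}$ to the plane.

  Let $i\neq j$. The curves $ap_i$ and $bp_j$ are disjoint, because $L_i$
  is anticomplete to $R_j$. The segment $cp_j$ lies below all segments of
  the frame, except for its end $p_j$. This point belongs to
  $\widehat{R_j}$ and to $\widehat{L_j}$, so it belongs to neither
  $\widehat{L_i}$ nor $\widehat{R_i}$. Hence $cp_j$ is disjoint from the
  curves $ap_i$ and $bp_i$. We have considered every pair of edges with
  no common end, so this contradicts Theorem~\ref{th:vk}.

  The second assertion now follows from Lemma~\ref{l:theta}.
\end{proof}

\subsection*{With no two anticomplete cycles}

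The \emph{ruler frame} has $k$ variables $h_1,\dots,h_k$, called
\emph{hubs}, and $m$ disjoint paths, called \emph{buses}. Bus $j$ is
\[
  z_{j,1},\ z_{j,2},\ \dots,\ z_{j,2^{k+1}-1},
\]
where $z_{j,t}$ is a variable if $t$ is odd and a check if $t$ is even.
In addition to its two neighbors on the bus, the check $z_{j,t}$ is
adjacent to the hub $h_{\nu(t)}$. There are no other vertices or edges.
So there are $m(2^k-1)$ checks, and each is adjacent to exactly one hub.

A \emph{bridge} is a set of the form
\[
  \{z_{j,s}: t\leq s\leq t'\}\cup\{h_{\nu(t)},h_{\nu(t')}\},
\]
where $t<t'$ are even. Its two hubs may be equal.

\begin{lemma}
  \label{l:bridges}
  Any two bridges touch.
\end{lemma}

\begin{proof}
  Let $Z$ and $Z'$ be bridges, and let $i$ be the smallest index of a hub
  in $Z\cup Z'$. We may assume that $h_i\in Z$ and $h_i\notin Z'$. Let
  $z_{j,t}$ and $z_{j,t'}$, with $t<t'$, be the ends of the part of $Z'$
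  that lies on a bus. Then $\nu(t)>i$ and $\nu(t')>i$. It follows that
  $t<t+2^i<t'$ and $\nu(t+2^i)=i$. So $z_{j,t+2^i}$ is in $Z'$ and is
  adjacent to $h_i$.
\end{proof}

\begin{lemma}
  \label{l:ruler}
  The conflict graph $G$ of every system on the ruler frame excludes
  $2C_5$, $C_5+D$ and $2D$.
\end{lemma}

\begin{proof}
  \setcounter{claim}{0}
  Let $U\subseteq V(G)$.

  \begin{claim}
    \label{c:c5}
    If $C_5$ is an induced minor of $G[U]$, then $\sigma(U)$ contains a
    bridge.
  \end{claim}

  \bpc The graph $G[U]$ has a long hole, so by Lemma~\ref{l:hole},
  $\sigma(U)$ contains a cycle of the frame. The buses are disjoint paths
  with no edges between them, so this cycle contains a hub. Delete the
  hubs from the cycle and take a component of what remains. It is a
  subpath of a bus, and its ends are checks adjacent to hubs of the
  cycle. These ends are distinct, because a check is adjacent to only one
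  hub. This gives a bridge. \epc

  \begin{claim}
    \label{c:spider}
    If the spider is an induced minor of $G[U]$, then $\sigma(U)$
    contains a hub.
  \end{claim}

  \bpc We may assume that $U$ is the union of the branch sets of a model
  of the spider. Suppose that $\sigma(U)$ contains no hub. By
  Lemma~\ref{l:shadow}, it is a subpath of a bus. Let $Q_1,Q_2,Q_3$ be
  the branch sets of the three leaves. Their shadows are pairwise
  disjoint subpaths of this bus, so we may assume that $\sigma(Q_2)$ lies
  between $\sigma(Q_1)$ and $\sigma(Q_3)$.

  Let $W$ be the union of the branch sets along the path of the spider
  from the first leaf to the third. Then $W$ is connected and
  anticomplete to $Q_2$. So $\sigma(W)$ is a subpath of the bus that
  contains $\sigma(Q_1)\cup\sigma(Q_3)$ and avoids $\sigma(Q_2)$, a
  contradiction. \epc

  \begin{claim}
    \label{c:double}
    If $D$ is an induced minor of $G[U]$, then $\sigma(U)$ contains a
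    bridge.
  \end{claim}

  \bpc We may assume that $U$ is the union of the branch sets of a model
  of $D$, so $\sigma(U)$ is connected. The set $U$ contains two
  anticomplete models of the spider. Their shadows are disjoint by
  Lemma~\ref{l:shadow}, and each contains a hub by Claim~\ref{c:spider}.
  Take a shortest path in $\sigma(U)$ whose ends are distinct hubs. Its
  interior is a subpath of a bus. The ends of this subpath are checks
  adjacent to different hubs, so they are distinct, and the path is a
  bridge. \epc

  A model of $2C_5$, $C_5+D$ or $2D$ provides two anticomplete sets, each
  satisfying the assumption of Claim~\ref{c:c5} or of
  Claim~\ref{c:double}. By Lemma~\ref{l:shadow}, their shadows contain
  two anticomplete bridges. This contradicts Lemma~\ref{l:bridges}.
\end{proof}

\section{Bounding the running time from below}
\label{sec:lower}

Both frames can host the same problem, which lets us give a single proof
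for both classes. A \emph{selection instance} consists of non-empty
finite sets $A_1,\dots,A_k$ and $B_1,\dots,B_m$, together with a relation
$E_{ij}\subseteq A_i\times B_j$ for all $i$ and $j$. It is
\emph{solvable} if there are elements $a_i\in A_i$ and $b_j\in B_j$ such
that $(a_i,b_j)\in E_{ij}$ for all $i$ and $j$.

\begin{lemma}
  \label{l:reduction}
  Let $H$ be one of $\Theta_5$, $2C_5$, $C_5+D$ and $2D$. Given a
  selection instance whose sets have size at most $q$, one can compute,
  in time polynomial in $m2^kq$, a graph $G$ and an integer
  $\kappa\leq m2^{k+1}$ such that:
  \begin{enumerate}[label=(\roman*)]
  \item $G$ excludes $H$ and has at most $\kappa q^2$ vertices;
  \item $\alpha(G)\leq\kappa$, with equality if and only if the instance
    is solvable.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \setcounter{claim}{0}
  Call a system \emph{suitable} if $|\Gamma_y|\leq q^2$ for every check
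  $y$, and it has a solution exactly when the selection instance is
  solvable.

  \begin{claim}
    \label{c:sysruler}
    There is a suitable system on the ruler frame.
  \end{claim}

  \bpc Give the hub $h_i$ the domain $A_i$, and give every variable of
  bus $j$ the domain $B_j$. Consider a check $z_{j,t}$ and put
  $i=\nu(t)$. This check allows the assignments in which its two
  neighbors on the bus have the same value $b$, and $h_i$ has a value $a$
  with $(a,b)\in E_{ij}$. There are at most $q^2$ such assignments.

  In a solution, all variables of bus $j$ have a common value $b_j$. Let
  $a_i$ be the value of $h_i$. The check $z_{j,2^i}$ ensures that
  $(a_i,b_j)\in E_{ij}$. Conversely, if elements $a_i$ and $b_j$ solve
  the selection instance, then assigning them in this way gives a
  solution. \epc

  \begin{claim}
    \label{c:sysray}
    There is a suitable system on the ray frame.
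  \end{claim}

  \bpc For $1\leq j\leq m$, let \emph{block $j$} be the set of integers
  strictly between $(j-1)2^{k+1}$ and $j2^{k+1}$. An odd variable in
  block $j$ has domain $B_j$. A variable $t$ with $\nu(t)=i$ and
  $1\leq i\leq k$ has domain $A_i$. A variable $t$ with $\nu(t)>k$ has a
  domain of size one. The checks are as follows.
  \begin{itemize}
  \item For $i\geq 1$, the check $y_{t,i}$ requires only that $t-2^i$ and
    $t+2^i$ have the same value.
  \item If $\nu(t)=i\leq k$, then $t-1$, $t$ and $t+1$ lie in a common
    block $j$. The check $y_{t,0}$ requires that $t-1$ and $t+1$ have the
    same value $b$, and that $t$ has a value $a$ with $(a,b)\in E_{ij}$.
  \item If $\nu(t)>k$, the check $y_{t,0}$ allows every assignment.
  \end{itemize}
  In each case, at most $q^2$ assignments are allowed.

  Consider a solution, and let $1\leq i\leq k$. Two consecutive odd
  multiples of $2^i$ are the neighbors $t-2^i$ and $t+2^i$ of a check
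  $y_{t,i}$. So all variables $s$ with $\nu(s)=i$ have a common value
  $a_i$. In the same way, all odd variables of block $j$ have a common
  value $b_j$. The check $y_{t,0}$ with $t=(j-1)2^{k+1}+2^i$ ensures that
  $(a_i,b_j)\in E_{ij}$. Conversely, if elements $a_i$ and $b_j$ solve
  the selection instance, then assigning them in this way gives a
  solution. \epc

  Use the system of Claim~\ref{c:sysray} if $H=\Theta_5$, and the system
  of Claim~\ref{c:sysruler} otherwise. Let $G$ be its conflict graph and
  let $\kappa$ be the number of checks. Both can be computed within the
  stated time. Now (i) follows from Lemmas~\ref{l:nofree}
  and~\ref{l:ruler}, and (ii) follows from Lemma~\ref{l:fglss}.
\end{proof}

If $H'$ is an induced minor of $H$, then every graph that excludes $H'$
also excludes $H$. So a lower bound for $H'$ is a lower bound for $H$.

\begin{theorem}
  \label{th:main}
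  Let $H$ be a graph that has $\Theta_5$, $2C_5$, $C_5+D$ or $2D$ as an
  induced minor, and let $\mathcal G$ be the class of graphs that
  exclude~$H$.
  \begin{enumerate}[label=(\roman*)]
  \item Deciding whether a graph of $\mathcal G$ has an independent set
    of size $\kappa$ is $\Wone$-hard with parameter $\kappa$. Unless
    $\FPT=\Wone$, \MIS{} in $\mathcal G$ has no polynomial-time
    algorithm, and no $(1-\varepsilon)$-approximation running in time
    $f(\varepsilon)\,n^{O(1)}$ with $f$ computable.
  \item Let $0\leq\gamma<1$. If \MIS{} in $\mathcal G$ can be solved in
    time $n^{O(\log^\gamma n)}$, then $N$-variable 3-SAT can be solved in
    time $2^{O(N^{(1+\gamma)/2})}$. If it can be solved in time
    $n^{o(\log n)}$, then $N$-variable 3-SAT can be solved in time
    $2^{o(N)}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We may assume that $H$ is one of the four listed graphs.

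  For (i), we reduce from deciding whether a graph $J$ has a clique of
  size $k$, which is $\Wone$-hard~\cite{DF}. We may assume that $k\geq 2$
  and that $J$ has an edge. Put $A_i=V(J)$ for $1\leq i\leq k$. Let $j$
  range over the $m=\binom k2$ pairs $(r,s)$ with $1\leq r<s\leq k$, and
  let $B_j$ be the set of ordered pairs of adjacent vertices of $J$. For
  $j=(r,s)$, let $E_{ij}$ contain $(a,(u,v))$ unless $i=r$ and $a\neq u$,
  or $i=s$ and $a\neq v$. This instance is solvable if and only if $J$
  has $k$ pairwise adjacent vertices.

  Lemma~\ref{l:reduction} turns it into a pair $(G,\kappa)$ in time
  $2^{O(k)}|V(J)|^{O(1)}$, with $G\in\mathcal G$ and
  $\kappa\leq k^22^{k}$. This is a parameterized reduction. Since
  $\alpha(G)\leq\kappa$, a $(1-\varepsilon)$-approximation with
  $\varepsilon=1/(\kappa+1)$ is an optimal solution, which gives the
  statement on approximation.

  For (ii), consider a 3-SAT formula with $N$ variables and $m$ distinct
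  non-empty clauses, so that $m=O(N^3)$. Put $k=\lceil\sqrt N\rceil$ and
  split the variables into $k$ groups of size at most $k$. Let $A_i$ be
  the set of truth assignments of group $i$, and let $B_j$ be the set of
  literals of clause $j$. Let $E_{ij}$ contain $(a,b)$ unless the
  variable of $b$ is in group $i$ and $a$ makes $b$ false. This instance
  is solvable if and only if the formula is satisfiable.

  All its sets have size at most $\max(2^k,3)$. So
  Lemma~\ref{l:reduction} produces, in time $2^{O(\sqrt N)}$, a graph of
  $\mathcal G$ with $n=2^{O(\sqrt N)}$ vertices whose independence number
  decides the formula. For such $n$ we have
  $n^{O(\log^\gamma n)}=2^{O(N^{(1+\gamma)/2})}$ and
  $n^{o(\log n)}=2^{o(N)}$.
\end{proof}

The first conclusion in (ii) contradicts the Weak Exponential-Time
Hypothesis used in~\cite{BC}, which says that for no $\varepsilon>0$ can
$N$-variable 3-SAT be solved in time $2^{O(N^{1-\varepsilon})}$.

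Our last theorem relies on one known result. Let $F_0$ be the tree
obtained from the claw by adding two pendant vertices to each leaf and
subdividing each of the three original edges twice.

\begin{theorem}[\cite{CMPR}, building on \cite{BC}]
  \label{th:f0}
  \MIS{} is NP-hard in graphs that exclude~$F_0$.
\end{theorem}

A \emph{branch vertex} is a vertex of degree at least three.

\begin{theorem}
  \label{th:long}
  Assume that $\FPT\neq\Wone$. Let $H$ be obtained from a connected graph
  $H_0$ by subdividing every edge at least five times. If \MIS{} can be
  solved in polynomial time in the graphs that exclude $H$, then any two
  cycles of $H$ have exactly one common vertex, and $H$ has at most three
  branch vertices.
\end{theorem}

\begin{proof}
  The assumption implies that $\mathsf{P}\neq\mathsf{NP}$. So by
  Theorems~\ref{th:main} and~\ref{th:f0}, $H$ excludes $\Theta_5$,
  $2C_5$, $2D$ and $F_0$.

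  Every edge of $H$ has an end of degree two, so every subgraph of $H$
  with minimum degree at least two is induced. Two disjoint cycles of $H$
  would therefore give $2C_5$ as an induced minor. Two distinct cycles
  with at least two common vertices would contain three internally
  disjoint paths between two branch vertices. Each of these paths has
  length at least~6, so they would give $\Theta_5$ as an induced minor.
  This proves the first assertion.

  Suppose now that $H$ has at least four branch vertices. Choose a
  spanning tree of $H_0$. For each edge of $H_0$ outside this tree,
  delete from the corresponding path of $H$ all vertices at distance at
  least~3 from both of its ends. We obtain an induced tree $T$ of $H$
  with the same branch vertices as $H$. In $T$, branch vertices are
  pairwise at distance at least~6, and every edge at a branch vertex
  starts a path of length~2 from that vertex.

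  Suppose first that some path of $T$ contains four branch vertices
  $a_1,a_2,a_3,a_4$, in this order. Take the subpath from $a_1$ to $a_2$,
  together with two further paths of length~2 at each of its ends. This
  subtree contracts to $D$. The same holds for $a_3$ and $a_4$. The two
  subtrees are anticomplete, since $a_2$ and $a_3$ are at distance at
  least~6. So $2D$ is an induced minor of $H$, a contradiction.

  Hence the smallest subtree of $T$ that contains all branch vertices is
  not a path. So there is a branch vertex $c$, and there are branch
  vertices $b_1,b_2,b_3$ in three different components of $T\sm\{c\}$.
  Take the three paths from $c$ to the vertices $b_i$, together with two
  further neighbors of each $b_i$. Contracting each of the three paths to
  length~3 gives $F_0$, a contradiction.
\end{proof}

\end{document}
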